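\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sing}{\operatorname{Sing}}
\begin{document}
\title[Supercritical problems in domains of prescribed topology]{Nonexistence of solutions to supercritical elliptic problems in domains of prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=|u|^{p-2}u\ \text{ in }\Omega,\quad u=0\ \text{ on }\partial\Omega,
\]
in bounded smooth domains of $\R^N$, for $p>\frac{2N}{N-2}$.

Clapp, Faya and Pistoia found domains, homotopy equivalent to a product of spheres of total dimension $k\le N-3$, with no nontrivial solution for $p\ge\frac{2(N-k)}{N-k-2}+\varepsilon$, and asked whether $\varepsilon$ can be removed. We show that it can, and that the product of spheres may be replaced by any closed $k$-dimensional submanifold of $\R^N$. If $\varepsilon$ is kept, any $k$-dimensional polyhedron will do.

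For $N=3$ we prove that, for every compact interval of supercritical exponents, there are handlebodies of any genus in which the problem has no positive solution. This answers a question of Rabinowitz in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with classical solutions $u\in\mathcal C^2(\overline\Omega)$ of
\begin{equation}
\left\{
\begin{array}{ll}
-\Delta u=|u|^{p-2}u & \text{in }\Omega,\\
\hspace{0.6cm}u=0 & \text{on }\partial\Omega,
\end{array}
\right. \tag{$\wp_p$}\label{prob}
\end{equation}
where $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge3$, and $p$ is larger than the Sobolev exponent $2^*:=\frac{2N}{N-2}$.

Starshaped domains carry no nontrivial solution \cite{po}, while annuli carry infinitely many \cite{kw}. At $p=2^*$, nontrivial reduced homology with $\mathbb Z/2$-coefficients forces a positive solution to exist, by the theorem of Bahri and Coron \cite{bc}. Rabinowitz asked whether this remains true for $p>2^*$, see \cite{br}. Passaseo \cite{pa1,pa2} gave a negative answer for $N\ge4$ and large $p$. For $1\le k\le N-3$ he constructed domains, homotopy equivalent to $\Sp^k$, with only the trivial solution for all
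\[
p\ge2^*_{N,k}:=\frac{2(N-k)}{N-k-2}.
\]

For other topological types the known results stay strictly above this exponent. Given $\varepsilon>0$, Clapp, Faya and Pistoia \cite[Theorem 1.3]{cfp} found domains of the homotopy type of $\Sp^{k_1}\times\cdots\times\Sp^{k_m}$, $k=k_1+\cdots+k_m$, with no nontrivial solution for $p\ge2^*_{N,k}+\varepsilon$. Molle and Passaseo \cite[Theorem 3.4]{mp} proved the same for thin tubes around any compact $k$-dimensional submanifold; the case of positive solutions is due to Pacard, Pacella and Sciunzi \cite{pps}. In all of these results the admissible thickness of the domain tends to zero with $\varepsilon$. Whether $\varepsilon$ can be dispensed with was asked in \cite{cfp} and again in \cite[Section 2]{cp}. Our first result shows that it can, for every closed submanifold.

\begin{theorem}\label{thm1}
Let $M$ be a closed connected smooth submanifold of $\R^N$ of dimension $k$, $1\le k\le N-3$. Every neighborhood of $M$ contains a bounded smooth domain, diffeomorphic to a tubular neighborhood of $M$, in which \eqref{prob} has no nontrivial solution for any $p\ge2^*_{N,k}$.
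\end{theorem}

A product of spheres of total dimension $k$ embeds in $\R^{k+1}$, so the theorem applies to all of them. In particular, it yields domains of cup-length $k+1$. The construction in \cite{cfp} uses $k+m\le N$, and in that setting we obtain the exact range of solvability.

\begin{theorem}\label{thm2}
Let $k=k_1+\cdots+k_m\le N-3$, with $k_i\ge1$ and $k+m\le N$. There is a ball $B$ with $\overline B\subset(0,\infty)^m\times\R^{N-k-m}$ such that, in
\[
\Omega:=\{(y^1,\dots,y^m,z)\in\R^{k_1+1}\times\cdots\times\R^{k_m+1}\times\R^{N-k-m}:(|y^1|,\dots,|y^m|,z)\in B\},
\]
problem \eqref{prob} has infinitely many solutions if $2<p<2^*_{N,k}$ and no nontrivial solution if $p\ge2^*_{N,k}$.
\end{theorem}

Above the exponent $2^*_{N,k}$ no manifold structure is needed.

\begin{theorem}\label{thm3}
Let $K\subset\R^N$ be a connected finite simplicial complex of dimension $k\le N-3$, and let $\varepsilon>0$. Every neighborhood of $K$ contains a bounded smooth domain, homotopy equivalent to $K$, in which \eqref{prob} has no nontrivial solution for any $p\ge2^*_{N,k}+\varepsilon$.
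\end{theorem}

The restriction $k\le N-3$ is common to all of the results above, and it leaves out every noncontractible domain in $\R^3$. Solid tori of revolution in $\R^3$ have solutions for every $p>2$. Further supercritical existence results hold in thin tubes \cite{pps} and in domains with a small hole \cite{dw}. To our knowledge, Rabinowitz's question has remained open for $N=3$, for every $p>2^*=6$. We settle it for all these exponents.

\begin{theorem}\label{thm4}
Let $I\subset(6,\infty)$ be a compact interval and let $\Gamma\subset\R^3$ be a connected finite graph with straight edges. Then $\Gamma$ has a smooth regular neighborhood $\Omega$ in which \eqref{prob} has no positive solution for any $p\in I$. In particular, $\Omega$ may be a solid torus or a handlebody of any genus.
\end{theorem}

By \cite{bc}, the exponent $p=6$ cannot be included. Combining Theorem \ref{thm4} with Passaseo's examples, the Bahri--Coron theorem is now known to fail for all $p>2^*$ if $N=3$, and for all $p\ge2^*_{N,1}$ if $N\ge4$.

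Theorems \ref{thm1}--\ref{thm3} rest on the Pucci--Serrin identity. Theorem \ref{thm4} has a different mechanism. Its domain consists of convex spindles, joined at their tips by very small necks. As the necks shrink, positive solutions would converge to a solution in some spindle which is singular at both tips. Each singularity imposes more conditions than it provides parameters, and so a generic spindle has no such solution.

Some questions are not settled here. We do not know whether the domains in Theorem \ref{thm4} carry sign changing solutions, nor the answer to Rabinowitz's question for $N\ge4$ and $2^*<p<2^*_{N,1}$. We also leave open whether $\varepsilon$ can be removed from Theorem \ref{thm3}, and whether the ball in Theorem \ref{thm2} can be arbitrary, as asked in \cite[Problem 1]{cp}.

Section \ref{sec:higher} contains the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. In Section \ref{sec:comp} we establish compactness properties of positive solutions in dimension three, and in Section \ref{sec:three} we use them to prove Theorem \ref{thm4}.

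\section{Nonexistence at the higher critical exponents}\label{sec:higher}

Set $n:=N-k$, so that $\frac12-\frac1p\ge\frac1n$ if and only if $p\ge2^*_{N,k}$. We fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

Let $u$ solve \eqref{prob}, let $\chi$ be a smooth vector field on $\overline\Omega$, and put $g:=\dv\chi$. If $\nu$ is the outer unit normal, the identity of Pucci and Serrin \cite{ps} reads
\begin{equation}\label{PS}
\frac12\int_{\partial\Omega}|\nabla u|^2\langle\chi,\nu\rangle=\int_\Omega\Big[g\Big(\frac1p|u|^p-\frac12|\nabla u|^2\Big)+\langle\dd\chi[\nabla u],\nabla u\rangle\Big].
\end{equation}
Multiplying the equation by $gu$ gives $\int g|u|^p=\int g|\nabla u|^2-\frac12\int u^2\Delta g$. Hence, if $\langle\chi,\nu\rangle\ge0$ on $\partial\Omega$,
\begin{equation}\label{ineq}
\int_\Omega\Big[\Big(\frac12-\frac1p\Big)g|\nabla u|^2-\langle\dd\chi[\nabla u],\nabla u\rangle\Big]+\frac1{2p}\int_\Omega u^2\Delta g\le0 .
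\end{equation}

Let $M$ be as in Theorem \ref{thm1}. Points near $M$ are written as $y+z$ with $y\in M$ and $z$ in the normal space $N_yM$. Let $A_z$ be the shape operator, $|A|$ the norm of the second fundamental form, and $H$ the mean curvature vector, so that $\langle H,z\rangle=\operatorname{tr}A_z$.

The vector field $z$, used in \cite{pps,mp}, produces the error $-\langle H,z\rangle$ in $g$. We give this term a sign by shifting the tube until $M$ lies on its boundary wherever $H\ne0$. For round spheres, a vector field vanishing on the inner boundary already appears in \cite[Theorem 1.2]{cfp}. The zeros of $H$ may be topologically unavoidable, and they are dealt with as follows.

\begin{definition}
We call $M$ adapted if
\begin{enumerate}
\item[(A1)] there is a smooth normal field $e$ with $|e|\le1$ and $H=|H|e$;
\item[(A2)] there is a smooth tangent field $X$ such that $h:=\dv_MX-n|X|^2-|A|^2$ is positive at every zero of $H$.
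\end{enumerate}
\end{definition}

If $H$ does not vanish, then $M$ is adapted, with $e=H/|H|$ and $X=0$.

\begin{proposition}\label{proptube}
If $M$ is adapted and $r>0$ is small, then \eqref{prob} has no nontrivial solution in
\[
\Omega_r:=\{y+z:y\in M,\ z\in N_yM,\ |z+re(y)|<r\}
\]
for any $p\ge2^*_{N,k}$.
\end{proposition}

\begin{proof}
Define $\chi(y+z):=z+|z|^2X(y)$. All constants below are independent of $r$ and $p$. Note that $|z|\le2r$ in $\overline{\Omega_r}$.

Let $F:=|z+re(y)|^2$. On $\partial\Omega_r=\{F=r^2\}$ we have $|\nabla F|\le Cr$ and
\[
\langle z,\nabla F\rangle=2\langle z,z+re\rangle=|z|^2+r^2-r^2|e|^2\ge|z|^2.
\]
Thus $\langle\chi,\nabla F\rangle\ge(1-Cr)|z|^2\ge0$ there, and \eqref{ineq} holds.

Split $\xi=\xi^\top+\xi^\perp\in T_yM\oplus N_yM$. The differential of $y+z\mapsto y$ is $\xi\mapsto(\Id-A_z)^{-1}\xi^\top$. Therefore
\[
\dd\chi[\xi]=\xi^\perp-A_z(\Id-A_z)^{-1}\xi^\top+2\langle z,\xi\rangle X+|z|^2\dd X[(\Id-A_z)^{-1}\xi^\top].
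\]
Taking the trace gives
\begin{equation}\label{g}
g=n-\langle H,z\rangle-|A_z|^2+|z|^2\dv_MX+O(|z|^3),
\end{equation}
and completing the square gives
\begin{align*}
|\xi|^2-\langle\dd\chi[\xi],\xi\rangle&\ge(1-C|z|)|\xi^\top|^2-2(|X|+C|z|)|z||\xi||\xi^\top|\\
&\ge-(|X|^2+C'|z|)|z|^2|\xi|^2.
\end{align*}
Where $H\ne0$ we have $|e|=1$, so $|z|^2+2r\langle e,z\rangle<0$ in $\Omega_r$. Hence $-\langle H,z\rangle\ge|H||z|^2/2r$ in all of $\Omega_r$. Since $g>0$, for $p\ge2^*_{N,k}$ we obtain
\begin{equation}\label{lower}
\Big(\frac12-\frac1p\Big)g|\xi|^2-\langle\dd\chi[\xi],\xi\rangle\ge a_r(y)|z|^2|\xi|^2,\qquad a_r:=\frac1n\Big(\frac{|H|}{2r}+h-Cr\Big).
\end{equation}

At points of $M$ one has $\Delta g=\Delta_M(g|_M)-\langle H,\nabla g\rangle+\Delta_zg$. So, by \eqref{g} and (A2), $\Delta g=2n\dv_MX-2|A|^2>0$ at the zeros of $H$. It follows that there are $\delta,c>0$ such that, for all small $r$,
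\[
a_r>0\text{ and }\Delta g\ge0\ \text{ where }|H(y)|\le\delta,\qquad a_r\ge c/r\ \text{ where }|H(y)|>\delta.
\]
On each fiber of $\Omega_r$, Hardy's inequality gives $\int|z|^2|\nabla_zu|^2dz\ge\frac{n^2}4\int u^2dz$, and the Jacobian $\det(\Id-A_z)$ lies in $[\frac12,2]$. As $\Delta g$ is bounded, the part of the last integral in \eqref{ineq} over $\{|H|>\delta\}$ is absorbed by one half of the first integral when $r$ is small. The remaining part is nonnegative. Thus $\int a_r|z|^2|\nabla u|^2\le0$, and $u=0$.
\end{proof}

\begin{lemma}\label{lemadapt}
$M$ can be approximated in the $\mathcal C^2$-topology by adapted smooth submanifolds.
\end{lemma}

\begin{proof}
The $2$-jets of immersions with $H=0$ form a submanifold of codimension $n$. By Thom's transversality theorem, we may therefore assume that $\{H=0\}$ has measure zero in $M$. Choose smooth $\eta_j:M\to[0,1]$, equal to $1$ on this set, whose mean values $\bar\eta_j$ tend to $0$, and solve
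\[
\Delta_Mf_j=(1+\max|A|^2)(\eta_j-\bar\eta_j).
\]
By the $L^q$-estimates with $q>k$, $\nabla f_j\to0$ uniformly. So $X=\nabla f$ satisfies (A2) for $f:=f_j$ with $j$ large, and $h>0$ on $\{|H|\le\delta_0\}$ for some $\delta_0>0$.

For a small normal field $w\in\mathcal C^{2,1/2}$ let $M_w:=\{y+w(y):y\in M\}$. Let $\mathcal H(w)(y)$ be the projection onto $N_yM$ of the mean curvature vector of $M_w$ at $y+w(y)$. This projection is an isomorphism between the two normal spaces. The map $\mathcal H:\mathcal C^{2,1/2}\to\mathcal C^{0,1/2}$ is smooth, $\mathcal H(0)=H$, and $L:=\mathcal H'(0)$ is the normal Laplacian plus terms of lower order.

Fix a smooth function $\eta\ge0$, $\eta\not\equiv0$, with support in $\{H\ne0\}$. By unique continuation \cite{ar}, no nonzero element of $\ker L^*$ vanishes on an open set. Hence $E:=\eta\ker L^*$ is a complement of the range of $L$, and $(w,\psi)\mapsto\mathcal H(w)-\psi$, $\psi\in E$, is a submersion at $(0,0)$.

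The field $(1-\zeta(|H|/\delta))H$ has size $O(\delta)$ and bounded derivative, so it tends to $0$ in $\mathcal C^{0,1/2}$ as $\delta\to0$. Consequently there are $w$ and $\psi\in E$, tending to $0$ with $\delta$, such that
\[
\mathcal H(w)=\zeta(|H|/\delta)H+\psi=\zeta(|H|/\delta)(H+\psi).
\]
The last equality holds because $|H|\ge2\delta$ on the support of $\eta$ for small $\delta$. By elliptic regularity $w$ is smooth.

Let $Y$ be the normal field on $M_w$ which projects to $H+\psi$. For small $\delta$ it is nonzero wherever $H\ne0$, and the mean curvature vector of $M_w$ is $\zeta(|H|/\delta)Y$. So (A1) holds on $M_w$ with $e:=\zeta(2|H|/\delta)Y/|Y|$. The zeros of the mean curvature of $M_w$ lie over $\{|H|\le2\delta\}$. Since $w\to0$ in $\mathcal C^2$, (A2) holds on $M_w$ with $X$ the gradient of $y+w(y)\mapsto f(y)$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}\qquad Apply Proposition \ref{proptube} to an adapted submanifold close to $M$, provided by Lemma \ref{lemadapt}. It is isotopic to $M$, and $\Omega_r$ is diffeomorphic to its normal disk bundle. \qed

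\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}\qquad Take $M:=\{|y^1|=\cdots=|y^m|=1,\ z=0\}$. Its mean curvature vector $H=-(k_1y^1,\dots,k_my^m,0)$ has constant positive length, so Proposition \ref{proptube} applies. The domain $\Omega_r$ has the required form, with $B$ the ball of radius $r$ centered at $(1+rk_1/|H|,\dots,1+rk_m/|H|,0)$. By \cite[Proposition 4.1]{cfp}, every domain of this form has infinitely many solutions for $2<p<2^*_{N,k}$. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm3}.}\qquad Let $V$ be the set of vertices of $K$, and extend the barycentric coordinates to Lipschitz functions $\bar\beta_v$, $v\in V$, on $\R^N$. Fix $J\in\mathbb N$ and put $\theta_j:=4^{-j}/\#V$, $j=1,\dots,J$. Constants $C$ will not depend on $J$. Choose smooth $\beta_v$ with $|\beta_v-\bar\beta_v|<\theta_J/4$ and $|\nabla\beta_v|\le C$. For each $j$ the functions
\[
\psi_{\sigma,j}:=\prod_{v\in\sigma}\zeta(\beta_v/\theta_j)\prod_{v\notin\sigma}\big(1-\zeta(\beta_v/\theta_j)\big),\qquad\sigma\subset V,
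\]
form a partition of unity.

Let $x\in\operatorname{supp}\psi_{\sigma,j}$ be close enough to $K$, and let $y$ be a nearest point of $K$. Then $\bar\beta_v(y)\ge\theta_j/2$ for $v\in\sigma$, and $\bar\beta_v(y)\le3\theta_j$ for $v\notin\sigma$. So $\sigma$ is nonempty and spans a face of the simplex whose relative interior contains $y$. If $\pi_\sigma$ is the orthogonal projection onto the affine hull of $\sigma$, we get $|y-\pi_\sigma y|\le C\theta_j$. Moreover, $x-y$ is orthogonal to that simplex. Hence the vector field
\[
\chi(x):=\frac1J\sum_{j=1}^J\sum_\sigma\psi_{\sigma,j}(x)(x-\pi_\sigma x)
\]
is smooth near $K$ and satisfies
\begin{equation}\label{dist}
\langle\chi(x),x-y\rangle=|x-y|^2\qquad\text{for every nearest point }y\in K.
\end{equation}

At $x\in K$, the differential $\dd\chi$ is a convex combination of orthogonal projections of rank at least $n$, plus $\frac1J\sum(x-\pi_\sigma x)\otimes\nabla\psi_{\sigma,j}$. Each term of this sum is bounded by $C$, and it vanishes unless $\beta_v(x)\in[\theta_j,2\theta_j]$ for some $v$. This happens for at most $\#V$ values of $j$. Thus $g\ge n-C/J$ and $\langle\dd\chi[\xi],\xi\rangle\le(1+C/J)|\xi|^2$ on $K$. We fix $J$ so large that, for some $c>0$ and in a neighborhood of $K$,
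\[
\Big(\frac12-\frac1p\Big)g|\xi|^2-\langle\dd\chi[\xi],\xi\rangle\ge c|\xi|^2\qquad\text{for all }p\ge2^*_{N,k}+\varepsilon.
\]

Let $d:=\operatorname{dist}(\cdot,K)$. By \eqref{dist}, $\langle\chi,\nabla d\rangle=d$ a.e.\ near $K$. For small $r$, a sufficiently fine mollification $\tilde d$ of $d$ therefore satisfies $|\tilde d-d|<r/2$, and $\langle\chi,\nabla\tilde d\rangle>0$ on $\{\tilde d=r\}$. So $\Omega:=\{\tilde d<r\}$ is smooth and \eqref{ineq} gives $c\int_\Omega|\nabla u|^2\le\sup|\Delta g|\int_\Omega u^2$. The first Dirichlet eigenvalue of $\Omega$ tends to infinity as $r\to0$. Hence $u=0$ if $r$ is small.

Finally, the flow $\Phi_t$ of $-\chi$ maps $\Omega$ into itself for $t\ge0$, and $d\circ\Phi_t\le e^{-t}d$ by \eqref{dist}. If $R$ retracts a neighborhood of $K$ onto $K$ and $t$ is large, then the segment from $\Phi_t(x)$ to $R\Phi_t(x)$ lies in $\Omega$ for all $x\in\Omega$. Thus $R\circ\Phi_t$ is a homotopy inverse of the inclusion $K\subset\Omega$. \qed

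\section{Compactness}\label{sec:comp}

From now on $N=3$ and $p\in I$, where $I\subset(6,\infty)$ is a compact interval. The constants in this section depend only on $I$. We write
\[
\alpha:=\frac2{p-2}\in\Big(0,\frac12\Big),\qquad b:=1-2\alpha\in(0,1),\qquad\mathcal E(u;U):=\int_U(|\nabla u|^2+u^p).
\]
The equation
\begin{equation}\label{eq}
-\Delta u=u^{p-1},\qquad u\ge0,
\end{equation}
and the quantity $r^{-b}\mathcal E(u;B_r)$ are invariant under the scaling $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$.

A weak solution $u\in H^1_{\rm loc}(V)\cap L^p_{\rm loc}(V)$ in an open set $V$ is \emph{stationary} if
\begin{equation}\label{stat}
\int_V\Big[\Big(\frac12|\nabla u|^2-\frac1pu^p\Big)\dv\chi-\langle\dd\chi[\nabla u],\nabla u\rangle\Big]=0\qquad\forall\chi\in\mathcal C^1_c(V,\R^3).
\end{equation}
Classical solutions are stationary. For a stationary solution and almost every ball $B_r=B_r(x)$ with closure in $V$,
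\begin{align}
\int_{B_r}\Big(\frac12|\nabla u|^2-\frac3pu^p\Big)&=r\int_{\partial B_r}\Big(\frac12|\nabla u|^2-\frac1pu^p-(\partial_ru)^2\Big),\label{poh}\\
\int_{B_r}(|\nabla u|^2-u^p)&=\int_{\partial B_r}u\,\partial_ru.\label{test}
\end{align}
These identities give the monotonicity formula, which goes back to Pacard \cite{pac}: the function
\[
E_u(x,r):=r^{-b}\int_{B_r}\Big(\frac12|\nabla u|^2-\frac1pu^p\Big)+\frac\alpha2r^{-b-1}\int_{\partial B_r}u^2
\]
satisfies
\begin{equation}\label{mono}
\frac{d}{dr}E_u(x,r)=r^{-b}\int_{\partial B_r}\Big(\partial_ru+\frac\alpha ru\Big)^2.
\end{equation}

The next estimate is specific to dimension three. Its proof combines \eqref{poh} with Sobolev inequalities on spheres, an idea used for Lane--Emden systems by Serrin and Zou \cite{sz} and by Souplet \cite{so}.

\begin{lemma}\label{lembound}
Every classical solution of \eqref{eq} in $B_{4r}$ satisfies $\mathcal E(u;B_r)\le C_0r^b$.
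\end{lemma}

\begin{proof}
We may take $r=1$. Testing \eqref{eq} with a high power of a cutoff function and using H\"older's inequality gives $\int_{B_3}u^{p-1}\le C$. Put $\mathcal I(R):=1+\int_{B_R}u^p$, $\theta:=\frac1{2p}$ and $\sigma:=1+\frac\theta{p-1}$, and let $2\le R'<R\le3$. By interpolation,
\[
\int_{B_R}u^{(p-1)\sigma}=\int_{B_R}u^{p-1+\theta}\le C\,\mathcal I(R)^\theta.
\]
The interior $L^\sigma$-estimates bound the norm of $u$ in $W^{2,\sigma}(B_{(R'+R)/2})$ by $C(R-R')^{-2}\mathcal I(R)^\theta$. Hence there is $\varrho\in(R',R)$ with
\[
\int_{\partial B_\varrho}(u+|\nabla u|+|D^2u|)\le C(R-R')^{-3}\mathcal I(R)^\theta.
\]
On a two-dimensional sphere $W^{1,1}\subset L^2$ and $H^1\subset L^p$. Therefore
\[
\int_{\partial B_\varrho}(u^2+|\nabla u|^2+u^p)\le C(R-R')^{-3p}\mathcal I(R)^{1/2}.
\]
By \eqref{poh} and \eqref{test}, $(\frac12-\frac3p)\int_{B_\varrho}u^p$ is at most a constant times the left-hand side. Thus
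\[
\mathcal I(R')\le\tfrac12\mathcal I(R)+C(R-R')^{-6p}.
\]
Iterating along radii whose increments decrease geometrically, as in \cite[Ch.~V, Lemma 3.1]{gi}, gives $\mathcal I(2)\le C$. The gradient bound follows by testing \eqref{eq} with $\eta^2u$, where $\eta$ is a cutoff function.
\end{proof}

For fixed $p$, the next lemma is Pacard's $\varepsilon$-regularity theorem \cite{pac}, and the strong convergence in Proposition \ref{propcomp} is due to Wang and Wei \cite{ww}. We include short proofs because our exponents vary.

\begin{lemma}\label{lemeps}
There is $\varepsilon_0>0$ such that, after enlarging $C_0$, every classical solution of \eqref{eq} in $B_r$ with $\mathcal E(u;B_r)<\varepsilon_0r^b$ satisfies $u\le C_0r^{-\alpha}$ in $B_{r/4}$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$ in $B_1$, with exponents $p_j\to p$, such that $\mathcal E(u_j;B_1)\to0$ and $\sup_{B_{1/4}}u_j\to\infty$. Let $x_j$ maximize $(\frac12-|x|)^{\alpha_j}u_j(x)$ in $B_{1/2}$, and put $r_j:=u_j(x_j)^{-1/\alpha_j}$. The functions $r_j^{\alpha_j}u_j(x_j+r_j\,\cdot)$ are bounded by $2$ on balls exhausting $\R^3$. A subsequence converges in $\mathcal C^1_{\rm loc}$ to an entire solution $v$ with $v(0)=1$. By \eqref{mono}, for every $R>0$,
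\[
E_v(0,R)=\lim_jE_{u_j}(x_j,r_jR)\le\limsup_j\,4\int_{1/4}^{1/2}E_{u_j}(x_j,r)\,dr=0.
\]
As $E_v(0,0+)=0$, \eqref{mono} shows that $v$ is homogeneous of degree $-\alpha$. This contradicts $v(0)=1$.
\end{proof}

\begin{definition}
A stationary solution of \eqref{eq} in $V$ is called tame if the conclusions of Lemmas \ref{lembound} and \ref{lemeps} hold for it whenever $\overline{B_{4r}(x)}\subset V$. That is, $\mathcal E(u;B_r(x))\le C_0r^b$, and $u\le C_0r^{-\alpha}$ a.e.\ in $B_{r/4}(x)$ if $\mathcal E(u;B_r(x))<\varepsilon_0r^b$.
\end{definition}

Classical solutions are tame, and tameness is invariant under scaling. We denote by $\Sing u$ the set of points of $V$ near which $u$ is unbounded. Off this set $u$ is a classical solution.

\begin{proposition}\label{propcomp}
Let $u_j$ be tame solutions in $V$ with exponents $p_j\to p$. A subsequence converges to a tame solution $u$ with exponent $p$, in $H^1_{\rm loc}(V)$ and in $\mathcal C^2_{\rm loc}(V\smallsetminus\Sing u)$.
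\end{proposition}

\begin{proof}
Along a subsequence, $u_j\to u$ weakly in $H^1_{\rm loc}$ and a.e., and the energy densities $|\nabla u_j|^2+u_j^{p_j}$ converge weakly to a measure $\mathfrak m$. The functions $u_j^{p_j-1}$ are locally equi-integrable, so $u$ is a weak solution.

Let $\Sigma$ be the set of $x\in V$ such that $\mathfrak m(\overline{B_r(x)})\ge\varepsilon_0r^b$ for all $r<\frac14\operatorname{dist}(x,\partial V)$. It is closed in $V$ and, by Vitali's covering lemma, it has locally finite $b$-dimensional Hausdorff measure. Near each point of $V\smallsetminus\Sigma$ the $u_j$ are eventually uniformly bounded, so they converge in $\mathcal C^2$. Passing to a further subsequence,
\[
u_j^{p_j}\rightharpoonup u^p+\mathfrak n,\qquad\partial_iu_j\,\partial_lu_j\rightharpoonup\partial_iu\,\partial_lu+\mathfrak n_{il},
\]
where the measures $\mathfrak n$ and $\mathfrak n_{il}$ are supported in $\Sigma$. Let $\eta\in\mathcal C_c^\infty(V)$. Testing the equations with $\eta u_j$ and $\eta u$ shows that $\sum_i\mathfrak n_{ii}=\mathfrak n$.

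Since $b<1$, the projections of $\Sigma\cap\operatorname{supp}\eta$ onto the coordinate axes are compact null sets. Given $\delta>0$, choose smooth $f_i:\R\to\R$ with $f_i(0)=0$, $0\le f_i'\le1$, $\int f_i'\le\delta$, and $f_i'=1$ on the $i$-th projection. Use
\[
\chi:=\eta\,(f_1(x_1),f_2(x_2),f_3(x_3))
\]
in \eqref{stat} for $u_j$, and let $j\to\infty$. As $\delta\to0$, $\dd\chi$ stays bounded and tends to $0$ in measure, while $\dd\chi=\eta\,\Id+O(\delta)$ on $\Sigma$. In the limit we get $(\frac12-\frac3p)\int\eta\,d\mathfrak n=0$. So $\mathfrak n=0$.

Consequently $u_j\to u$ in $H^1_{\rm loc}$ and $u_j^{p_j}\to u^p$ in $L^1_{\rm loc}$, and $u$ is tame. If $u$ is bounded near $x$, then $\mathfrak m(\overline{B_r(x)})=O(r^3)$ and $x\notin\Sigma$.
\end{proof}

\section{Nonexistence in dimension three}\label{sec:three}

We write $x=(y,z)\in\R^2\times\R$, and we call a function \emph{symmetric} if it depends only on $(|y|,z)$. Put $\ell:=\alpha(1-\alpha)$. The substitution
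\begin{equation}\label{subst}
u(x_0+e^{-t}\omega)=e^{\alpha t}w(t,\omega),\qquad\omega\in\Sp^2,
\end{equation}
turns \eqref{eq} into $w_{tt}-bw_t+\Delta_{\Sp^2}w-\ell w+w^{p-1}=0$. Thus homogeneous solutions in the cone over $S\subset\Sp^2$ correspond to solutions of
\begin{equation}\label{sphere}
-\Delta_{\Sp^2}\phi+\ell\phi=\phi^{p-1},\quad\phi\ge0\quad\text{in }S,\qquad\phi=0\quad\text{on }\partial S.
\end{equation}
Here $S$ will be either $\Sp^2$ or a cap $S_\vartheta$ of geodesic radius $\vartheta<\pi/4$ centered at a pole. For a symmetric solution $\phi$ we let
\[
\mathcal A_\phi:=-\Delta_{\Sp^2}+\ell-(p-1)\phi^{p-2}
\]
act on symmetric functions vanishing on $\partial S$. We define $\mu(\phi)>0$ by requiring that $\mu^2+b\mu$ be the least positive eigenvalue of $\mathcal A_\phi$.

By \cite[Theorem 6.1]{bv}, positive solutions of \eqref{sphere} on $\Sp^2$ are constant if $(p-2)\ell<2$. In our case $(p-2)\ell=2(1-\alpha)$, so the only solutions on $\Sp^2$ are $0$ and $c_p:=\ell^{1/(p-2)}$. The eigenvalues of $\mathcal A_{c_p}$ are $\Lambda_j=j(j+1)-2(1-\alpha)$, $j\ge0$, and they are simple. They satisfy
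\begin{equation}\label{eig}
\Lambda_0<0<\Lambda_1=(2\alpha)^2+2\alpha b,\qquad\Lambda_2>(3\alpha)^2+3\alpha b.
\end{equation}
In particular, $\mu(c_p)=2\alpha$. On a cap, the first eigenvalue of $\mathcal A_0$ is larger than $\ell+2$, so $\mu(0)>\alpha+1$.

\begin{lemma}\label{lemcap}
If $\vartheta$ is small then, for every $p$ in a neighborhood of $I$, problem \eqref{sphere} on $S_\vartheta$ has exactly one positive symmetric solution $\phi_p$. It is $\mathcal C^1$ in $p$. The operator $\mathcal A_{\phi_p}$ is invertible and has a negative eigenvalue.
\end{lemma}

\begin{proof}
Let $\theta$ be the distance to the pole. The symmetric solution of the equation with value $\kappa^{-\alpha}$ at the pole is $\phi(\theta)=\kappa^{-\alpha}\psi(\theta/\kappa)$, where
\[
\psi''+\kappa\cot(\kappa t)\psi'-\ell\kappa^2\psi+|\psi|^{p-2}\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
For $\kappa=0$ this is the radial equation in $\R^2$, where positive superharmonic functions are constant. So $\psi$ has a first zero, and it is simple. Hence the first zero $R(\kappa,p)$ exists and is $\mathcal C^1$ for small $\kappa$. The first zero $\kappa R$ of $\phi$ satisfies $\partial_\kappa(\kappa R)>0$ for $0<\kappa\le\kappa_0$, with $\kappa_0$ uniform for $p$ near $I$.

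Let $\phi$ be a positive symmetric solution on $S_\vartheta$. Testing with the first eigenfunction gives $\max\phi^{p-2}\ge\lambda_1(S_\vartheta)$, which is large if $\vartheta$ is small. The function $\frac12(\phi')^2+\frac1p\phi^p-\frac\ell2\phi^2$ is nonincreasing in $\theta$, so $\phi(0)$ is large too, and $\kappa<\kappa_0$. This proves existence, uniqueness and differentiability in $p$.

The regular symmetric solutions of the linearized equation are the multiples of $\partial_\kappa\phi$, and $\partial_\kappa\phi(\vartheta)=-\phi'(\vartheta)\,\partial_\kappa(\kappa R)\ne0$. So $\mathcal A_{\phi_p}$ is invertible. Finally, $\int\phi_p\mathcal A_{\phi_p}\phi_p=-(p-2)\int\phi_p^p<0$.
\end{proof}

Fix such a $\vartheta$. Let $\rho_0$ be a smooth function on $(-1,1)$ with $\rho_0(z)=(1-|z|)\tan\vartheta$ for $|z|\ge\frac12$ and $\rho_0''<0$ for $|z|<\frac12$. Choose $h_i\in\mathcal C^\infty_c(-\frac14,\frac14)$, $i\in\mathbb N$, with $\|h_i\|_{\mathcal C^{i+2}}\le2^{-i}$ and with dense span in $L^2(-\frac14,\frac14)$. For $s$ in a small open ball $\mathcal B$ around $0$ in the Hilbert space $l^2(\mathbb N)$, the function $\rho_s:=\rho_0+\sum s_ih_i$ is smooth and concave. We define the \emph{spindle}
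\[
D_s:=\{(y,z):|z|<1,\ |y|<\rho_s(z)\}.
\]
It is convex. Its boundary is smooth except at the \emph{tips} $(0,\pm1)$, near which $D_s$ is a cone over $S_\vartheta$.

\begin{definition}
A tame solution in $D_s$ is called admissible if it is symmetric, satisfies $u\le C|y|^{-\alpha}$ for some $C$, and extends continuously by $0$ to $\partial D_s$ minus the tips.
\end{definition}

An admissible solution is of class $\mathcal C^3$ up to the boundary away from the axis $\{y=0\}$. If it is nonzero, it is positive. Asymptotics of the following type were studied in \cite{bv,bpv} for isolated singularities with a pointwise bound. Here we derive both properties from tameness, and stationarity improves the rate.

\begin{lemma}\label{lemasy}
Let $u\ne0$ be admissible. Then $\Sing u$ is finite and, in the variables \eqref{subst}, the following hold as $t\to\infty$, together with derivatives up to order two:
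\begin{enumerate}
\item[(a)] $w=c_p+O(e^{-3\alpha t})$ if $x_0\in\Sing u$;
\item[(b)] $w=\phi_p+O(e^{-\mu t})$ for all $\mu<\mu(\phi_p)$ if $x_0$ is either tip.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0$ be a singular point or a tip. Let $\mathcal K$ be the tangent cone of $D_s$ at $x_0$, let $S$ be its cross section, and put $u_\lambda:=\lambda^\alpha u(x_0+\lambda\,\cdot)$.

\emph{Step 1: convergence.} The energy of $u_\lambda$ in $\mathcal K\cap(B_1\smallsetminus B_{1/2})$ is bounded for small $\lambda$. Near the axis this follows from tameness, and elsewhere from $u_\lambda\le C|y|^{-\alpha}$ and gradient estimates. Summing over dyadic scales,
\begin{equation}\label{morrey}
\mathcal E(u;D_s\cap B_r(x_0))\le Cr^b.
\end{equation}
In particular, $u\in H_0^1(D_s)\cap L^p(D_s)$.

At a tip, $x-x_0$ is tangent to the boundary, and cutting it off in $B_r(x_0)$ costs $O(r^b)$. So \eqref{poh}, \eqref{test} and \eqref{mono} hold there as well, with $u$ extended by $0$. By \eqref{morrey} and H\"older's inequality, the averages of the monotone function $E_u(x_0,\cdot)$ over $(r,2r)$ are bounded. Hence the right-hand side of \eqref{mono} is integrable at $r=0$.

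By Proposition \ref{propcomp} and boundary estimates, every sequence $\lambda\to0$ therefore has a subsequence along which $u_\lambda$ converges to a homogeneous function $|x|^{-\alpha}\phi(x/|x|)$. Here $\phi\in H_0^1(S)$ is a symmetric weak solution of \eqref{sphere}. As $\dim S=2$, $\phi$ is bounded. So the convergence is in $\mathcal C^2$ on compact subsets of $\overline{\mathcal K}\smallsetminus\{0\}$. It follows that singular points do not accumulate at $x_0$, and so $\Sing u$ is finite.

There are only two possibilities for $\phi$ so, by continuity, $w(t,\cdot)$ converges to one of them. If $x_0\in\Sing u$ then $\phi=c_p$. Indeed, if $\phi=0$, Proposition \ref{propcomp} would make $u_\lambda$ bounded near $0$.

\emph{Step 2: exponential decay.} The function $v:=w-\phi$ tends to $0$ and solves
\[
v_{tt}-bv_t-\mathcal A_\phi v=Q,\qquad|Q|\le Cv^2.
\]
Expand it in eigenfunctions of $\mathcal A_\phi$, whose eigenvalues $\Lambda$ are nonzero. If $\Lambda<0$, both characteristic roots have positive real part, and the corresponding coefficient is obtained by integrating from $+\infty$. If $\Lambda>0$, the roots are $-\mu$ and $b+\mu$, where $\mu^2+b\mu=\Lambda$ and $\mu\ge\mu(\phi)$. Variation of constants shows that $q(t):=\|v(t,\cdot)\|_{L^2(S)}$ satisfies, for $t\ge T$,
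\[
q(t)\le q(T)e^{-\mu(\phi)(t-T)}+\delta_T\int_T^te^{-\mu(\phi)(t-\tau)}q(\tau)\,d\tau+\delta_T\int_t^\infty e^{-c(\tau-t)}q(\tau)\,d\tau,
\]
with $c>0$ and $\delta_T\to0$ as $T\to\infty$. Given $0<\mu<\mu(\phi)$, for large $T$ the integral operator on the right is a contraction both for the supremum norm and for the norm $\sup e^{\mu t}|\cdot|$. Iteration gives $q=O(e^{-\mu t})$. Elliptic estimates give the same bound for $v$ in $\mathcal C^2$.

\emph{Step 3: proof of} (b). It remains to exclude that $\phi=0$ at a tip $x_0$. In that case $\nabla u$ is bounded near $x_0$, because $\mu(0)>\alpha+1$. Let $x_1$ be the other tip, and let $\chi:=x-x_1$. Identity \eqref{PS} holds for $\chi$: we use \eqref{stat} at the singular points, and cutting off in balls of radius $r$ costs $O(r^2)$ at $x_0$ and $O(r^b)$ at $x_1$. By convexity $\langle\chi,\nu\rangle\ge0$. Since $\int|\nabla u|^2=\int u^p$, we obtain $(\frac12-\frac3p)\int|\nabla u|^2\le0$, a contradiction.

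\emph{Step 4: proof of} (a). Step 2 gives $Q=O(e^{-7\alpha t/2})$. Using the expansion in eigenfunctions once more, together with \eqref{eig}, we find $v=ae^{-2\alpha t}\omega_3+O(e^{-3\alpha t})$ in $\mathcal C^2$ for some $a\in\R$. That is,
\[
u=u_0+u_1+O(r^{2\alpha}),\qquad u_0:=c_pr^{-\alpha},\quad u_1:=ar^\alpha\omega_3,\quad r:=|x-x_0|.
\]
Take $\chi=\eta(r)(0,0,1)$ in \eqref{stat}, with $\eta$ constant near $0$. This shows that, for all small $r$,
\[
\int_{\partial B_r(x_0)}\Big[\Big(\frac12|\nabla u|^2-\frac1pu^p\Big)\omega_3-\partial_ru\,\partial_zu\Big]=0.
\]
The radial function $u_0$ alone contributes nothing. The terms linear in $u_1$ give
\[
-\int_{\partial B_r}\big(u_0^{p-1}u_1\omega_3+\partial_ru_0\,\partial_zu_1\big)=\frac{4\pi}3\alpha(1+2\alpha)c_p\,a,
\]
and all other terms are $O(r^\alpha)$. Hence $a=0$.
\end{proof}

The next proposition is the key to Theorem \ref{thm4}. We use transversality with respect to the domain in the manner of Saut and Temam \cite{st}, but for a problem of negative index.

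\begin{proposition}\label{propliou}
There is $s\in\mathcal B$ such that, for every $p\in I$, the only admissible solution in $D_s$ is $u=0$.
\end{proposition}

\begin{proof}
Fix $\bar p\in I$, $m\ge0$, and distinct points $x_1,\dots,x_m$ on the axis of $D_0$. We show that there is a neighborhood of $(\bar p,x_1,\dots,x_m)$ with the following property: the set of $s$ for which $D_s$ has a nonzero admissible solution, with exactly $m$ singular points and with exponent and singular points in that neighborhood, is meager. Countably many such neighborhoods cover all possibilities, so the result then follows from Lemma \ref{lemasy} and Baire's theorem.

\emph{Step 1: the setting.} Let $x_{m+1},x_{m+2}$ be the tips. Let $\varrho>0$ be a smooth symmetric function on $\overline{D_0}\smallsetminus\{x_1,\dots,x_{m+2}\}$ which equals $|x-x_i|$ near $x_i$. The coordinates $(t,\omega)$ turn a punctured neighborhood of each $x_i$ into a cylindrical end. Choose $\mu_i$ so that, for all $p$ near $\bar p$,
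\[
2\alpha<\mu_i<3\alpha\quad(i\le m),\qquad0<\mu_i<\mu(\phi_p)\quad(i>m).
\]
Let $\mathcal X_\mu$ be the Hilbert space of symmetric functions $v$ which are locally in $H^2$ up to the boundary, vanish on the boundary, and satisfy $e^{\mu_it}v\in H^2$ on the $i$-th end, for the product metric. Define $\mathcal Y_\mu$ in the same way with $L^2$ and no boundary condition. As the dimension is three, $\mathcal X_\mu\subset L^\infty$.

If $\mathcal B$ is small and $\delta_1:=\frac13\min_{|z|\le1/4}\rho_0$, then
\[
\Psi_s(y,z):=\Big(y+(\rho_s-\rho_0)(z)\,\zeta(|y|/\delta_1)\frac y{|y|},\ z\Big)
\]
is a diffeomorphism of $\overline{D_0}$ onto $\overline{D_s}$ which is the identity near the axis. For small $\xi\in\R^m$ let $\Xi_\xi(x):=x+\sum_{i\le m}\xi_i\eta_i(x)(0,0,1)$, where the $\eta_i$ are radial cutoff functions with small supports, equal to $1$ near $x_i$. Let $\Delta_{s,\xi}$ be the pullback of $\Delta$ under $\Phi_{s,\xi}:=\Psi_s\circ\Xi_\xi$. It coincides with $\Delta$ near every $x_i$.

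Using fixed radial cutoff functions, let $W_p$ be a symmetric function which vanishes on the boundary and equals $c_p$ near $x_i$ for $i\le m$, and $\phi_p(\omega)$ near the tips. Define
\[
\mathcal F(s,p,\xi,v):=\varrho^{\alpha+2}\Delta_{s,\xi}\big(\varrho^{-\alpha}(W_p+v)\big)+|W_p+v|^{p-2}(W_p+v),\qquad v\in\mathcal X_\mu.
\]
On an end where $W_p=\phi$, this equals
\[
v_{tt}-bv_t+\Delta_{\Sp^2}v-\ell v+(p-1)\,v\int_0^1|\phi+\tau v|^{p-2}d\tau.
\]
Hence $\mathcal F$ is a $\mathcal C^1$ map into $\mathcal Y_\mu$. By Lemma \ref{lemasy}, each of the solutions $u$ under consideration gives a zero of $\mathcal F$, with $v=\varrho^\alpha(u\circ\Phi_{s,\xi})-W_p$.

\emph{Step 2: the index.} The operator $\mathcal L:=\partial_v\mathcal F$ is asymptotic on the $i$-th end to $\partial_t^2-b\partial_t-\mathcal A_i$, where $\mathcal A_i$ is $\mathcal A_{c_p}$ or $\mathcal A_{\phi_p}$. Its indicial roots, the exponents $\gamma$ of solutions $e^{-\gamma t}\varphi(\omega)$, are given by $\gamma^2+b\gamma\in\operatorname{spec}\mathcal A_i$.

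We use the following facts about elliptic boundary value problems with cylindrical ends \cite{ko,kmr,lm}, restricted to symmetric functions. If no $\mu_i$ is the real part of an indicial root of the $i$-th end, then $\mathcal L:\mathcal X_\mu\to\mathcal Y_\mu$ is Fredholm. Its cokernel is the kernel of the formally adjoint problem with the dual weights. When $\mu_i$ increases, the index decreases by the total multiplicity of the roots whose real parts are crossed.

Now $\mathcal L$ is formally selfadjoint with respect to a measure which equals $e^{-bt}dt\,d\omega$ on the ends. So the dual weights are $-b-\mu_i$, and $\operatorname{ind}_\mu\mathcal L=-\operatorname{ind}_{-b-\mu}\mathcal L$. Each eigenvalue of $\mathcal A_i$ below $\mu_i^2+b\mu_i$ yields two roots with real part in $(-b-\mu_i,\mu_i)$, and the other eigenvalues yield none. By \eqref{eig} and Lemma \ref{lemcap},
\[
\operatorname{ind}_\mu\mathcal L=-\sum_{i=1}^{m+2}\#\{\Lambda\in\operatorname{spec}\mathcal A_i:\Lambda<\mu_i^2+b\mu_i\}\le-2m-2.
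\]
The variables $(p,\xi)$ raise the index by $m+1$. Thus $\partial_{(p,\xi,v)}\mathcal F$ is Fredholm of index at most $-m-1<0$.

\emph{Step 3: transversality.} We claim that the full derivative of $\mathcal F$ is onto at every zero which comes from a nonzero admissible solution $u$. Its range is closed, by Step 2. Consider a functional which annihilates it. Transported to $D_s$, it has the form
\[
f\mapsto\int_{D_s}\psi\,(\varrho^{-\alpha-2}f)\circ\Phi_{s,\xi}^{-1},
\]
with $\psi$ symmetric and square integrable away from the singular points and the tips.

Put $L:=\Delta+(p-1)u^{p-2}$. Variations of $v$ and elliptic regularity show that $\psi$ is a classical solution of $L\psi=0$ in $D_s\smallsetminus\Sing u$ which vanishes on the smooth part of $\partial D_s$. The variation of $s_i$ is generated by the vector field $Z_i:=(\partial_{s_i}\Psi_s)\circ\Psi_s^{-1}$, which vanishes near the axis. It changes $\Delta u+u^{p-1}$ at the rate $-L\langle Z_i,\nabla u\rangle$. By Green's formula,
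\[
0=\int_{D_s}\psi\,L\langle Z_i,\nabla u\rangle=-\int_{\partial D_s}\partial_\nu\psi\,\partial_\nu u\,\frac{h_i(z)}{\sqrt{1+\rho_s'(z)^2}}\qquad\text{for all }i.
\]
Hopf's lemma gives $\partial_\nu u<0$, and the $h_i$ have dense span. Since $u$ and $\psi$ are symmetric, $\partial_\nu\psi=0$ on $\partial D_s\cap\{|z|<\frac14\}$. Unique continuation \cite{ar} yields $\psi=0$, and the claim is proved.

The zeros of $\mathcal F$ at which its derivative is onto form a separable $\mathcal C^1$ manifold. The projection of this manifold to $\mathcal B$ is a Fredholm map of negative index, by Step 2, so all of its points are critical. Smale's theorem \cite{sm} states that the critical values of a $\mathcal C^r$ Fredholm map between separable manifolds form a meager set if $r$ exceeds both $0$ and the index. Hence the image of the projection is meager.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm4}.}\qquad We may assume that $\Gamma$ has at least one edge. Along each edge we place a similar copy of $D_s$, with its tips at the endpoints and with $s$ given by Proposition \ref{propliou}. By concavity $D_s\subset\{|y|<(1-|z|)\tan\vartheta\}$. So, if $\vartheta$ is chosen small enough at the outset, the closures of these spindles meet only at common vertices. Fix $r_0$ so small that the balls $B_{2r_0}(P)$ around the vertices $P$ are disjoint, and that in each of them the union of the spindles is a cone with vertex $P$.

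For small $\delta$ let $\Omega_\delta$ be the union of the spindles and the balls $B_{\delta/2}(P)$, with the reentrant circular edges filled in smoothly within $B_\delta(P)$. The rounding can be done so that
\begin{equation}\label{star}
\langle x-P,\nu\rangle\ge0\qquad\text{on }\partial\Omega_\delta\cap B_{r_0}(P).
\end{equation}
Then $\Omega_\delta$ is a smooth regular neighborhood of $\Gamma$. Suppose that there are positive solutions $u_j$ in $\Omega_j:=\Omega_{\delta_j}$, with $\delta_j\to0$ and exponents $p_j\to p$ in $I$.

\emph{Step 1: $u_j\to0$ uniformly away from the vertices.} Consider one spindle. By scaling we may assume that it is $D_s$. For a unit vector $\mathbf e\in\R^2$ and $\lambda\ge\delta_j$, the cap $D_s\cap\{\langle y,\mathbf e\rangle>\lambda\}$ is bounded by a plane and a part of $\partial\Omega_j$, and its reflection in that plane lies in $D_s$. The method of moving planes \cite{bn} shows that, in the cap, $u_j$ is at most its value at the reflected point.

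If $|y|>|y'|$, the bisector of $y$ and $y'$ is at distance at least $(|y|-|y'|)/2$ from the origin. Therefore
\begin{equation}\label{planes}
u_j(y,z)\le u_j(y',z)\qquad\text{if }(y,z)\in D_s\text{ and }|y|-|y'|\ge2\delta_j.
\end{equation}

Let $(y,z)\in D_s$ with $r:=|y|\ge4\delta_j$, and put $M:=u_j(y,z)$. Since $|\rho_s'|\le1$, the ball $B_{r/2}((0,z))$ lies in $D_s$. By \eqref{planes}, $u_j\ge M$ on its horizontal equatorial disk. As $u_j$ is positive and superharmonic, $u_j\ge cM$ in the concentric ball of radius $r/4$, with an absolute constant $c>0$. Testing the equation with the first eigenfunction of that ball gives $(cM)^{p_j-2}\le Cr^{-2}$. Thus
\[
u_j\le C|y|^{-\alpha_j}\qquad\text{in }D_s\cap\{|y|\ge4\delta_j\}.
\]

By Proposition \ref{propcomp} and boundary estimates, a subsequence converges to a tame solution $u$ in $D_s$, uniformly on compact subsets of $\overline{D_s}\smallsetminus\{y=0\}$. The limit is symmetric by \eqref{planes}, so it is admissible. Proposition \ref{propliou} gives $u=0$. In particular $\Sing u=\emptyset$, and the convergence is uniform on compact subsets of $\overline{D_s}$ minus the tips.

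\emph{Step 2: conclusion.} The functions $v_j:=u_j/\|\nabla u_j\|_{L^2(\Omega_j)}$ are bounded in $H^1$ and solve $-\Delta v_j=u_j^{p_j-2}v_j$. By Step 1 and elliptic estimates, a subsequence converges in $\mathcal C^1$, away from the vertices, to a function which is harmonic and of class $H_0^1$ in each spindle. This limit is zero. Hence the integral of $|\nabla v_j|^2$ outside the balls $B_{r_0}(P)$ tends to $0$.

In $\Omega_j\cap B_{r_0}(P)$, the Pohozaev identity centered at $P$, the analogue of \eqref{test}, and \eqref{star} give
\[
\Big(\frac12-\frac3{p_j}\Big)\int_{\Omega_j\cap B_{r_0}(P)}|\nabla v_j|^2\le C\int_{\Omega_j\cap\partial B_{r_0}(P)}\big(|\nabla v_j|^2+v_j^2+u_j^{p_j-2}v_j^2\big)\to0.
\]
So $\|\nabla v_j\|_{L^2(\Omega_j)}\to0$, which contradicts the normalization. We conclude that, for small $\delta$, problem \eqref{prob} has no positive solution in $\Omega_\delta$ for any $p\in I$. \qed

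\end{document}
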